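\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{geometry,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PV}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mer}{\operatorname{Mer}(\R)}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
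\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Integrability of Riemannian cubics on manifolds\\ and Lie algebroids forces flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riemannian cubics are the critical curves of the squared covariant acceleration. They are the basic example of second-order variational calculus and, after reduction, of the higher-order Euler-Poincar\'e equations. We decide when their equation is integrable. On a closed real-analytic Riemannian manifold it is integrable, with analytic or meromorphic first integrals, if and only if the metric is flat. The same holds for the reduced equation on an arbitrary Lie algebra with an arbitrary inner product. Both results come from one theorem on Lie algebroids: integrability forces the Jacobi operator to vanish along every recurrent geodesic. The proof combines differential Galois theory with an oscillation argument and needs no explicit knowledge of the geodesics.
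\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivations.}
J\'o\'zwikowski and Rotkiewicz \cite{JR} developed variational calculus on the higher algebroids $E^k$ associated with an algebroid $E$ (see also Mart\'inez \cite{Martinez}). A single formula of theirs gives the higher-order Euler-Lagrange (EL) equations on a manifold, the higher-order Euler-Poincar\'e equations of \cite{GHMRV}, and the reduced equations on a principal bundle.

One reduces a system largely in the hope of solving it. In order one this hope is often fulfilled. The geodesic equation is integrable for the rigid body, for ellipsoids, for Liouville surfaces and for compact symmetric spaces, among many others \cite{BJ}. In order two the place of the kinetic energy is taken by the Lagrangian $\frac12|\nabla_tv|^2$, where $v$ is the velocity. Its critical curves, the \emph{Riemannian cubics} \cite{NHP,CS}, satisfy
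\begin{equation}\label{eqn:cubic}
\nabla_t^3v+R(\nabla_tv,v)v=0 .
\end{equation}
They are the standard tool for interpolation on curved spaces and the model application of higher-order reduction \cite{GHMRV,GHMRV2}. So the following question is basic for the subject.

\smallskip
{\bf Problem A:} For which metrics is equation \eqref{eqn:cubic} integrable?

\paragraph{Our results.}
We solve Problem A for all closed real-analytic manifolds and for all Lie algebras.
\begin{itemize}
\item On a closed real-analytic Riemannian manifold, \eqref{eqn:cubic} is integrable if and only if the metric is flat (Theorem \ref{thm:manifolds}).
\item On a Lie algebra with any inner product, the second-order Euler-Poincar\'e equation \eqref{eqn:cubic} is integrable if and only if the corresponding invariant metric is flat (Theorem \ref{thm:algebras}).
\end{itemize}
Integrability is meant in a broad sense (Definition \ref{def:int}), which includes Liouville and non-commutative integrability. The first integrals may be meromorphic, and they need only be defined near the zero section.

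Both statements follow from Theorem \ref{thm:main}: on a Riemannian Lie algebroid over a closed manifold, integrability forces the Jacobi operator $K$ to vanish along every recurrent geodesic. To prove it we run through a geodesic according to the law $s=t^3$. This is a cubic, and its variational equation has the quotient
$$w''+\Big(K(s)+\frac{2}{9s^2}\Big)w=0 .$$
If \eqref{eqn:cubic} is integrable, the Galois group of this equation has commutative identity component. Here $K(s)$ is an unknown matrix function, so the group cannot be computed. Our central result, Theorem \ref{thm:rigidity}, says that such commutativity together with recurrence implies $K=0$. There are three steps.
\begin{itemize}
\item The monodromy around $s=0$ has order three. It grades the Galois Lie algebra and singles out a real invariant Lagrangian space of solutions.
\item Recurrence allows us to move the pole along the geodesic. Sending it to infinity shows that the Jacobi equation is non-oscillatory.
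\item An integral identity then produces a parallel vector field annihilated by $K$, and we conclude by induction on the rank.
\end{itemize}

\paragraph{Applications.}
Of the integrable geodesic flows on curved closed analytic manifolds, not one has an integrable second-order counterpart. In particular, cubics are non-integrable on spheres of dimension at least two, on ellipsoids, on non-abelian compact Lie groups, and for every rigid body. For rational first integrals the obstruction survives the addition of tension, potential and magnetic terms. It applies to reduced equations on Atiyah algebroids as well.

\paragraph{State of research.}
Equation \eqref{eqn:cubic} was derived in \cite{NHP,CS}. Its integrability has been studied mostly for bi-invariant metrics. Noakes analysed the so-called null cubics \cite{Noakes03} and reconstructed a cubic in $SO(3)$ from its reduction by a quadrature \cite{Noakes06}. Abrunheiro, Camarinha and Clemente-Gallardo \cite{ACC} reduced the Hamiltonian system and examined its first integrals. The numerical experiments of \cite{BSCK} indicate chaotic behaviour on $S^2$. We are not aware of an earlier proof of non-integrability of \eqref{eqn:cubic} for $SO(3)$ or $S^2$, nor of any general criterion. For geodesic flows there are topological obstructions \cite{Kozlov,Taimanov}, but no classification of the integrable metrics is known.

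The Galois obstruction that we use is due to Ziglin \cite{Ziglin}, Morales-Ruiz and Ramis \cite{MR}, and Ayoul and Zung \cite{AZ}. Testing integrability on self-similar solutions goes back to Yoshida \cite{Yoshida}. Our oscillation argument relies on Arnold's form of Sturm theory \cite{Arnold}, and the last step is in the spirit of E.~Hopf's use of the Riccati equation \cite{Hopf}.

\paragraph{Outline of the paper.}
Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:lin} we attach a differential field to a recurrent geodesic and derive the linear equation above. Section \ref{sec:rigidity} contains the proof of Theorem \ref{thm:rigidity}. The results on integrability are deduced in Section \ref{sec:main} and illustrated in Section \ref{sec:examples}. Appendix \ref{app:MR} recalls the Galois obstruction in the form that we need.

\medskip
The following example shows what is at stake.

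\begin{ex}[Cubics in $SO(3)$]\label{ex:main}
For the bi-invariant metric on $SO(3)$, equation \eqref{eqn:cubic} reduces to
$$\dddot v=\ddot v\times v,\qquad v(t)\in\R^3 .$$
The vector $C=\ddot v-\dot v\times v$ and the functions $|\ddot v|^2$ and $H=\frac12|\dot v|^2-\ip{C,v}$ are conserved. The phase space is a Poisson manifold with Casimir function $|\ddot v|^2$ and eight-dimensional generic leaves, and $H$, $|C|^2$, $C_3$ are in involution. A single further rotation-invariant first integral would therefore make the system Liouville integrable. We shall see that it does not exist.
\end{ex}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cubics on a Lie algebroid}

\paragraph{Riemannian Lie algebroids.}
The word \emph{analytic} means real-analytic, and functions may take complex values. Throughout, $E\to M$ is an analytic Lie algebroid of rank $m+1$ with anchor $\rho$ and a positive definite analytic fibre metric. The base $M$ is closed and connected, and may be a point.

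The Koszul formula defines a torsion-free metric $E$-connection $\nabla$. Its curvature $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ has the usual algebraic symmetries \cite{Boucetta}. For a unit vector $e\in E$, the \emph{Jacobi operator} $K_e=R(\cdot,e)e$ is a symmetric endomorphism of $e^\perp$. If all $K_e$ vanish, then $R=0$ and we call $E$ \emph{flat}.

A path $v(t)\in E$ over $x(t)\in M$ is \emph{admissible} if $\dot x=\rho(v)$. Along such a path there is a covariant derivative $\nabla_t$, and $v$ is a \emph{geodesic} if $\nabla_tv=0$.

\paragraph{The cubic field.}
The pair $(v,a)$, with $a=\nabla_tv$, identifies the second-order algebroid $E^2$ with $E\oplus E$. In covariant form, the admissible variation of \cite{JR} generated by a path $b(t)\in E_{x(t)}$ is
$$\delta x=\rho(b),\qquad \delta v=\nabla_tb,\qquad \delta a=\nabla_t^2b+R(b,v)v .$$
For $L_0=\frac12|a|^2$, two integrations by parts show that the EL equation is \eqref{eqn:cubic}. It defines the \emph{cubic field} $\X$ on $\PP=E\oplus E\oplus E$:
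\begin{equation}\label{eqn:field}
\dot x=\rho(v),\qquad \nabla_tv=a,\qquad \nabla_ta=j,\qquad \nabla_tj=-R(a,v)v .
\end{equation}
We give $v,a,j$ the weights $1,2,3$ and put $h_\eps(v,a,j)=(\eps v,\eps^2a,\eps^3j)$. Then $(h_\eps)_*\X=\eps^{-1}\X$.

A function on $\PP$ or $E^2$ is called \emph{polynomial} if it is analytic and polynomial along the fibres. If $\ell$ is a real polynomial function of weight at most $3$ on $E^2$, the EL equation of $L_0+\ell$ is obtained by adding polynomial terms of weight at most $3$ to the last right-hand side in \eqref{eqn:field}. We denote the resulting vector field by $\X_\ell$.

\subsection{Integrability}

We use Bogoyavlenskij's notion of integrability \cite{Bog}.

\begin{df}\label{def:int}
A vector field $X_1$ on a manifold of dimension $D$ is \emph{integrable} if, for some $q\geq1$, there are vector fields $X_2,\dots,X_q$ and functions $F_1,\dots,F_{D-q}$ such that
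$$[X_i,X_k]=0,\qquad X_iF_l=0,\qquad X_1\wedge\dots\wedge X_q\not\equiv0,\qquad dF_1\wedge\dots\wedge dF_{D-q}\not\equiv0 .$$
A vector field on $\PP$ is \emph{meromorphically integrable} if these objects can be chosen as quotients of analytic ones on a connected neighbourhood of the zero section. It is \emph{rationally integrable} if the numerators and denominators can be chosen polynomial on $\PP$.
\end{df}

For $E=\T M$ the momenta $(-j,a)$ identify $\PP$ with $\T^*\T M$, and $\X$ is Hamiltonian with $H=\frac12|a|^2-\ip{j,v}$. Liouville integrability and non-commutative integrability, on symplectic or Poisson phase spaces, are special cases of Definition \ref{def:int}.

\paragraph{Galois groups.}
Let $\K$ be a differential field with constants $\C$. A linear system over $\K$ has a Picard-Vessiot field $\PV$, generated by the entries of a fundamental matrix and unique up to isomorphism. Its Galois group $G$ acts on the space of solutions, and $G^0$ denotes the identity component. We use the following standard facts \cite[Chapters 1 and 2]{vdPS}.
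\begin{itemize}
\item The fixed field $\PV^{G^0}$ is the algebraic closure of $\K$ in $\PV$. It is a finite Galois extension of $\K$. It lies in the ring generated over $\K$ by the entries of the fundamental matrix and the inverse of its determinant.
\item The $G$-invariant spaces of solutions correspond to the subsystems defined over $\K$. The same is true for all tensor powers of the system and of its dual.
\item Commutativity of $G^0$ passes to subsystems and to quotient systems. It is not affected by a finite extension of $\K$.
\end{itemize}

\section{Linearization along a reparametrized geodesic}\label{sec:lin}

\paragraph{The field of a recurrent geodesic.}
Let $\Mer$ be the field of functions meromorphic in some complex neighbourhood of $\R$. The variable is $s$, and a prime denotes $d/ds$.

\begin{df}\label{def:rec}
A differential subfield $\F\subset\Mer$ is \emph{recurrent} if it contains $\C$, is stable under complex conjugation, is algebraically closed in $\Mer$, and there is a sequence $s_n\to+\infty$ with the following property.
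\begin{enumerate}
\item[(R)] For each non-zero $f\in\F$ there are an interval $I$ and $\delta>0$ such that $\delta\leq|f|\leq\delta^{-1}$ on $I+s_n$ for all large $n$.
\end{enumerate}
\end{df}

Let $e(s)$ be a unit geodesic which is \emph{recurrent}, that is, $e(0)$ is an $\omega$-limit point of it. Complete it to a parallel orthonormal frame $u(s)=(e,e_1,\dots,e_m)$. This is an orbit of an analytic flow on the compact bundle of orthonormal frames of $E$. Let $\F_0$ be the field generated by the functions $f(u(s))$, with $f$ analytic on the frame bundle. Let $\F$ be the algebraic closure of $\F_0$ in $\Mer$. The matrix $K(s)$ of $K_{e(s)}$ in the frame $e_1,\dots,e_m$ has entries in $\F$.

\begin{lem}\label{lem:rec}
The field $\F$ is recurrent.
\end{lem}
\begin{proof}
Only (R) needs a proof. The flow commutes with $O(m)$. Hence the elements $g\in O(m)$ for which $u(0)g$ is an $\omega$-limit point of $u(s)$ form a non-empty closed subsemigroup. A closed subsemigroup of a compact group contains the unit, so $u(s_n)\to u(0)$ for some $s_n\to+\infty$.

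A non-zero $f\in\F$ satisfies an equation $\sum_{i=0}^df_i(u(s))f(s)^i=0$ with $f_i$ analytic, in which the first and the last coefficient are non-zero on some compact interval $I$. We have $u(s+s_n)\to u(s)$ uniformly on $I$. The usual bounds for the roots of a polynomial now give (R).
\end{proof}

\paragraph{The normal equation.}
If $s(t)$ is a polynomial of degree at most three, then
$$z(t)=(v,a,j)=\big(\dot s\,e(s),\ \ddot s\,e(s),\ \dddot s\,e(s)\big)$$
is an integral curve of $\X$. From now on $s=t^3$.

\begin{prop}\label{prop:nve}
For $t\neq0$, the variational equation of $\X$ along $z(t)$ has as a quotient the \emph{normal equation}
\begin{equation}\label{eqn:normal}
w''+\Big(K(s)+\frac{2}{9s^2}\Big)w=0,\qquad w\in\C^m .
\end{equation}
\end{prop}
\begin{proof}
Along every integral curve of $\X$,
$$\nabla_t(v\wedge a)=v\wedge j,\qquad \nabla_t(v\wedge j)=a\wedge j-v\wedge R(a,v)v .$$
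The three bivectors $v\wedge a$, $v\wedge j$, $a\wedge j$ vanish along $z(t)$. So their first variations are intrinsically defined, and they have the form $e\wedge w$, $e\wedge w_1$, $e\wedge w_2$. In terms of the components normal to $e$,
$$w=\dot s\,\delta a-\ddot s\,\delta v,\qquad w_1=\dot s\,\delta j-\dddot s\,\delta v,\qquad w_2=\ddot s\,\delta j-\dddot s\,\delta a .$$
Thus $\dot s\,w_2=\ddot s\,w_1-\dddot s\,w$, and $(w,w_1)$ takes arbitrary values when $\dot s\neq0$. The first variation of $R(a,v)v$ is $\dot s\,Kw$. In the parallel frame we get $\dot w=w_1$ and
$$\ddot w=\frac{\ddot s\,\dot w-\dddot s\,w}{\dot s}-\dot s^2Kw .$$
Since $\dot w=\dot s\,w'$ and $\ddot w=\dot s^2w''+\ddot s\,w'$, this reads $w''+(K+\dddot s/\dot s^3)w=0$. For $s=t^3$ we have $\dddot s/\dot s^3=2/(9s^2)$.
\end{proof}

\begin{prop}\label{prop:commutative}
Suppose that $\X$ is meromorphically integrable, or that some $\X_\ell$ is rationally integrable. Then the Galois group of \eqref{eqn:normal} over $\F(s)$ has commutative identity component.
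\end{prop}
\begin{proof}
We add a variable $\eps$ with $\dot\eps=0$ and define a vector field $\widehat\X$ on $\PP\times\R$.

In the first case let $\widehat\X=\X$. It commutes with the fields $(h_\eps^{-1})_*X_i$, $i\geq2$, and the functions $\eps$ and $F_l\circ h_\eps$ are common first integrals.

In the second case let $\widehat\X=\eps\,(h_\eps)_*\X_\ell$. This field is polynomial in $\eps$ and equals $\X$ for $\eps=0$. It commutes with the fields $(h_\eps)_*X_i$, $i\geq 2$, and the functions $\eps$ and $F_l\circ h_\eps^{-1}$ are common first integrals.

In both cases $\widehat\X$ is integrable near $\PP\times\{0\}$. After clearing powers of $\eps$, all numerators and denominators are power series in $\eps$ whose coefficients are polynomial on $\PP$.

Analytic vector bundles over $M$ are generated by their global analytic sections, and $M$ embeds analytically in some $\R^N$ \cite{Grauert}. So near the base point $x_0$ of $e(0)$ we can use as coordinates on $\PP$ some global analytic functions on $M$, together with $\ip{v,\xi_k}$, $\ip{a,\xi_k}$, $\ip{j,\xi_k}$ for global analytic sections $\xi_k$. By Cramer's rule, every partial derivative of a polynomial function is then a polynomial in the fibre coordinates. Its coefficients are quotients of global analytic functions on $M$, with denominators non-zero at $x_0$. Hence its value along $z(t)$ belongs to $\F(s^{1/3})$.

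Theorem \ref{thm:MR} therefore applies to the integral curve $(z(t),0)$ of $\widehat\X$ and the field $\F(s^{1/3})$. The variational equation of $\X$ is a subsystem of that of $\widehat\X$. The quotient map of Proposition \ref{prop:nve} is defined over $\F(s^{1/3})$, and this field is finite over $\F(s)$. The assertion follows.
\end{proof}

\section{Rigidity of the normal equation}\label{sec:rigidity}

In this section $\F$ is any recurrent field, and $K$ is a real symmetric $m\times m$ matrix whose entries are analytic on $\R$ and belong to $\F$.

\begin{thm}\label{thm:rigidity}
If the Galois group of \eqref{eqn:normal} over $\F(s)$ has commutative identity component, then $K=0$.
\end{thm}

\subsection{Invariant spaces of solutions}

\paragraph{Moving the pole.}
By (R), $s\notin\F$, so $s$ is transcendental over $\F$. When $s$ is regarded as the generator of the field $\K=\F(s)$ we denote it by $\sigma$. Let $\overline\F$ be an algebraic closure of $\F$. No $c\in\overline\F$ satisfies $c'=1$, for otherwise taking the trace would give $s\in\F$. Thus
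\begin{equation}\label{eqn:order}
\big((\sigma-c)^\nu\big)'=\nu(1-c')(\sigma-c)^{\nu-1}\quad\text{with}\quad 1-c'\neq0\qquad(c\in\overline\F).
\end{equation}

For $c\in\C$ the substitution $\sigma=s-c$ is an automorphism of the differential field $\K$ which fixes $\F$. It turns \eqref{eqn:normal} into the \emph{equation with pole $c$}. For $Y=(w,w')$ this equation is
\begin{equation}\label{eqn:system}
Y'=(A+\sigma^{-2}B)Y,\qquad A=\begin{pmatrix}0&1\\-K&0\end{pmatrix},\quad B=\begin{pmatrix}0&0\\-\frac29&0\end{pmatrix}.
\end{equation}
We call $Y'=AY$ the \emph{Jacobi system}. Both systems preserve the symplectic form $\Omega(w,\tilde w)=w^T\tilde w'-w'^{\,T}\tilde w$.

\paragraph{Solutions near the pole.}
For $\widehat Y=(w,\sigma w')$ the system takes the Fuchsian form
\begin{equation}\label{eqn:fuchs}
\widehat Y'=(\sigma^{-1}C+\sigma\widehat B)\widehat Y,\qquad C=\begin{pmatrix}0&1\\-\frac29&1\end{pmatrix},\quad \widehat B=\begin{pmatrix}0&0\\-K&0\end{pmatrix}.
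\end{equation}
The eigenvalues of $C$ are $\frac13$ and $\frac23$. So for real $c$ the space of solutions is $S_1\oplus S_2$, where $S_l$ consists of the convergent Frobenius series
\begin{equation}\label{eqn:frob}
w=\sigma^{l/3}\big(u+O(\sigma^2)\big),\qquad u\in\C^m .
\end{equation}
The remainder is uniform for $|u|=1$ and $c$ in a compact set, and $w$ is real for real $u$ and $\sigma>0$. The spaces $S_l$ are Lagrangian, and $\Omega$ pairs them by $\frac13u^T\tilde u$. The monodromy $\theta$ around the pole acts on $S_l$ as $e^{2\pi il/3}$.

Unless stated otherwise the pole is $c=0$. We write $S=S_1\oplus S_2$, and we realize the Picard-Vessiot field $\PV$ inside the meromorphic germs in $s^{1/3}$. Then $\theta$ belongs to the Galois group $G\subset Sp(S,\Omega)$. Complex conjugation preserves $\PV$ and $\K$, so it normalizes $G$ and $G^0$.

\begin{lem}\label{lem:components}
We have $\PV^{G^0}\subset\F(\sigma^{1/3})$, and $G$ is generated by $G^0$ and $\theta$.
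\end{lem}
\begin{proof}
Put $\K_1=\PV^{G^0}$ and $\mathcal R=\F[\sigma,\sigma^{-1}]$. We can write $\K_1=\K(y)$, where $y$ is a polynomial over $\mathcal R$ in the entries of a fundamental matrix. The polynomials of bounded degree form a finitely generated $\mathcal R$-module, stable under differentiation. As $\mathcal R$ is Noetherian, all derivatives of $y$ lie in a finitely generated $\mathcal R$-submodule of $\K_1$. Hence their orders at any place over $\sigma=c\in\overline\F\setminus\{0\}$ are bounded below.

If such a place were ramified, the Puiseux expansion of $y$ would contain a least non-integral exponent $\nu$. By \eqref{eqn:order}, the $l$-th derivative of $y$ would contain the exponent $\nu-l$ for every $l$. This is impossible, so $\K_1/\K$ is unramified outside $0$ and $\infty$.

The equation with pole $c=i$ has solutions analytic on $\R$. By the uniqueness of Picard-Vessiot fields, the substitution $\sigma=s-i$ extends to an embedding $\iota:\PV\to\Mer$ which is the identity on $\F$. So $\F$ is algebraically closed in $\K_1$, and the Galois group of $\K_1/\K$ is that of an unramified covering of the punctured line over $\overline\F$. It is thus cyclic, of some order $d$. Kummer theory gives $\K_1=\K((f\sigma)^{1/d})$ with $f\in\F$.

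Applying $\iota$, we see that $f\cdot(s-i)$ has a $d$-th root in $\Mer$. So does $f$, and this root lies in $\F$. Hence $\K_1=\F(\sigma^{1/d})$. Since $\PV$ consists of germs in $s^{1/3}$, we have $d\in\{1,3\}$, and $\theta$ generates the Galois group $G/G^0$ of $\K_1/\K$.
\end{proof}

\begin{lem}\label{lem:expansion}
Let $U\subset S$ be a $G$-invariant subspace of dimension $l\geq1$. Then the line $\bigwedge^lU$ is spanned by $\Xi(s,s)$, where
\begin{equation}\label{eqn:expansion}
\Xi(s,\sigma)=\sum_{i=0}^d\Xi_i(s)\,\sigma^{\nu-i},\qquad \Xi_i=\epsilon f_i,\quad f_i\in{\textstyle\bigwedge^l}\F^{2m},\quad f_0\neq0 .
\end{equation}
Here $\nu\in\frac13\Z$, and $\epsilon\in\Mer$ satisfies $\epsilon'/\epsilon\in\F$. Moreover:
\begin{enumerate}[(a)]
\item The $\Xi_i$ are analytic on $\R$, and $\Xi_0$ is a wedge product of $l$ independent solutions of the Jacobi system.
\item For each real $c$, the function $\Xi(s,s-c)$, $s>c$, is a wedge product of $l$ independent solutions of the equation with pole $c$.
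\item If $U$ is real, the $\Xi_i$ can be chosen real. If $U$ is Lagrangian, so are the spaces of solutions in (a) and (b).
\end{enumerate}
\end{lem}
\begin{proof}
We let $A,B,C,\widehat B$ act on $\bigwedge^l$ as derivations. The invariant line is spanned by $\eta P$, where $P$ is a vector with coprime entries in $\F[\sigma]$ and $\mu=\eta'/\eta\in\K$. We have
$$\mu P=(A+\sigma^{-2}B)P-P'.$$
The right-hand side has entries in $\sigma^{-2}\F[\sigma]$, of degree at most $\deg P$. Hence $\mu=\mu_0+\mu_1\sigma^{-1}+\mu_2\sigma^{-2}$ with $\mu_i\in\F$.

Write the same equation in the form \eqref{eqn:fuchs} and compare the lowest powers of $\sigma$. This gives $\mu_2=0$, and shows that $\mu_1$ differs by an integer from an eigenvalue of $C$ on $\bigwedge^l$. So $\mu_1\in\frac13\Z$ and $\eta=\epsilon\sigma^{\mu_1}$ with $\epsilon'/\epsilon=\mu_0$. This yields \eqref{eqn:expansion} for small $s>0$.

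Since $\sigma$ is transcendental over $\F$, we may compare coefficients. With $\Xi_i=0$ for $i<0$ and $i>d$,
$$\Xi_i'=A\,\Xi_i-(\nu-i+1)\,\Xi_{i-1}+B\,\Xi_{i-2}\qquad(i\geq0).$$
This is a linear system with analytic coefficients. Hence the $\Xi_i$ extend analytically to $\R$, and $\epsilon$ extends meromorphically. It also shows that $\Xi_0$ solves the $l$-th exterior power of the Jacobi system, and that $\Xi(s,s-c)$ solves that of the equation with pole $c$. The latter solution is non-zero, because $s-c$ is transcendental over $\F$.

Decomposability and isotropy are polynomial identities for $P$ in $\F[\sigma]$. So they hold for all values of $\sigma$, and for the leading coefficient. Finally, if $U$ is real we can choose $P$ real, and then $\mu$ and $\epsilon$ can be taken real.
\end{proof}

We denote by $U^\infty\subset\F^{2m}$ the subspace with Pl\"ucker vector $f_0$. It is the limit at $\sigma=\infty$ of the subspace of $\K^{2m}$ that corresponds to $U$. It is a subsystem of the Jacobi system over $\F$, and $U_1\subset U_2$ implies $U_1^\infty\subset U_2^\infty$.

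\subsection{Consequences of commutativity}

From now on $G^0$ is commutative. Then $S$ is the direct sum of the generalized weight spaces $S_\chi$, where $\chi$ runs through characters of $G^0$.

\paragraph{A real invariant Lagrangian.}
\begin{lem}\label{lem:lagrangian}
\begin{enumerate}[(a)]
\item Each $S_\chi$ is $G$-invariant and has a complete $G$-invariant flag.
\item There is a real $G$-invariant Lagrangian subspace $\Lambda\subset S$ which contains a $G$-invariant line.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $\theta$ has three distinct eigenvalues on the spaces
$$\operatorname{Hom}(S_2,S_1),\qquad \operatorname{End}S_1\oplus\operatorname{End}S_2,\qquad \operatorname{Hom}(S_1,S_2).$$
Hence the Lie algebra $\g$ of $G$ splits accordingly as $\g_+\oplus\g_0\oplus\g_-$. The subalgebra of semisimple elements of $\g$ is $\theta$-stable, so it splits in the same way. As $\g_\pm$ consist of nilpotent elements, this subalgebra lies in $\g_0$.

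Let $Z$ be the group of maps acting as $x\in\C^*$ on $S_1$ and as $x^{-1}$ on $S_2$. It contains $\theta$, normalizes $\g$, and commutes with the semisimple elements of $\g$. By Lemma \ref{lem:components}, $G$ lies in the connected solvable group $G^0Z$, and this group preserves each $S_\chi$. The Lie-Kolchin theorem gives (a).

Put $V_1=\g_+S_2\subset S_1$ and $V_2=\{w\in S_2:\g_+w=0\}$. Since $\g\subset\mathfrak{sp}(S)$, the space $V_2$ is the $\Omega$-annihilator of $V_1$ in $S_2$. So $\Lambda=V_1\oplus V_2$ is Lagrangian. It is real, because $\g_+$ is stable under conjugation.

The space $\Lambda$ is preserved by $\g_0$ and $Z$, and killed by $\g_+$. For $X_\pm\in\g_\pm$, the relation $[X_+,X_-]=0$ restricted to $S_2$ gives $X_-X_+=0$. So $\g_-$ kills $\Lambda$ too. Thus $\Lambda$ is invariant under $G^0Z$, and it contains an invariant line by the Lie-Kolchin theorem.
\end{proof}

\paragraph{Non-oscillation.}
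\begin{lem}\label{lem:nonosc}
The space $\Lambda^\infty$ is given by $w'=rw$, where $r$ is a real symmetric matrix over $\F$ which satisfies $r'+r^2+K=0$ and has only finitely many poles on $\R$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:expansion} to $\Lambda$. For $s\in\R$ and $\sigma\in(0,\infty]$, the $m$-vector $\sigma^{-\nu}\Xi(s,\sigma)$ is non-zero and represents a real Lagrangian subspace of $\R^{2m}$. Write a basis of this subspace, with wedge product $\sigma^{-\nu}\Xi$, as a pair $(W,W_1)$ of $m\times m$ matrices. Put
$$\zeta(s,\sigma)=\det(W+iW_1).$$
This is a linear function of $\sigma^{-\nu}\Xi$, so it is a polynomial of degree at most $d$ in $\sigma^{-1}$. It has no zeros, because the subspace is real and Lagrangian. We estimate the variation of $\arg\zeta$ along the sides of a rectangle $[s_1,s_2]\times[\delta,\infty]$.

On each of the sides $s=s_1$ and $s=s_2$ the variation is at most $\pi d$.

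Consider the side $\sigma=\delta$. For real $c$, the monodromy around $c$ multiplies $\Xi(s,s-c)$ by a constant. So the corresponding Lagrangian space of solutions is the sum of its intersections with $S_1$ and $S_2$. The leading coefficients $u$ in \eqref{eqn:frob} of these two parts form real subspaces which are orthogonal complements of each other. Choose orthonormal bases in them. Then the matrix of solutions is $(Q+O(\sigma^2))\Delta$, with $Q$ orthogonal and $\Delta$ diagonal with entries $\sigma^{1/3}$ or $\sigma^{2/3}$. This holds uniformly for $c$ in a compact set. Hence $\det W\neq0$ on the side $\sigma=\delta$ if $\delta$ is small. There
$$\zeta=\det W\cdot\det(1+iW_1W^{-1}),$$
with $\det W$ real and $W_1W^{-1}$ real symmetric. So the variation on this side is at most $\pi m$.

It follows that the variation of $\arg\zeta(s,\infty)$ on any interval $[s_1,s_2]$ is at most $\pi(2d+m)$.

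For $\sigma=\infty$ we may take $W_1=W'$, where $W(s)$ is a Lagrangian family of Jacobi fields. The zeros of $\det W$ are isolated. They are the points where the unitary matrix $(W+iW')(W-iW')^{-1}$ has the eigenvalue $-1$, and its eigenvalues always cross $-1$ in the same direction \cite{Arnold}. The determinant of this matrix is $\zeta/\bar\zeta$. So the number of zeros of $\det W$ in $[s_1,s_2]$ is bounded independently of $s_1$ and $s_2$. The matrix $r=W'W^{-1}$ has the required properties. Its entries are ratios of coordinates of $f_0$, so they lie in $\F$.
\end{proof}

\paragraph{Absence of exponential growth.}
\begin{lem}\label{lem:unitary}
Let $U\subset S$ be a $G$-invariant line, and let $\epsilon$ be as in \eqref{eqn:expansion}. Then $|\epsilon|^2\in\F$.
\end{lem}
\begin{proof}
Let $U\subset S_\chi$, and let $S'$ be the sum of the other weight spaces. We first show that
\begin{equation}\label{eqn:transversal}
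S_\chi^\infty\cap (S')^\infty=0 .
\end{equation}
Choose complete $G$-invariant flags in $S_\chi$ and $S'$. Their limits are flags of subsystems of the Jacobi system. Let $U_1\subset U_2$ be consecutive members of one of the flags, with data $\epsilon_1,\nu_1$ and $\epsilon_2,\nu_2$ in \eqref{eqn:expansion}. (For $U_1=0$ take $\epsilon_1=1$, $\nu_1=0$.) The rank-one system $U_2^\infty/U_1^\infty$ has the solution $\epsilon_2/\epsilon_1$. The group $G^0$ acts on $\sigma^{\nu_2-\nu_1}\epsilon_2/\epsilon_1\in\PV$ by its character on $U_2/U_1$.

If two such rank-one systems are isomorphic over $\F$, the ratio of their solutions lies in $\F$. The ratio of the corresponding elements of $\PV$ is then algebraic over $\K$, so the two characters are equal. Hence $S_\chi^\infty$ and $(S')^\infty$ have no common composition factor, and \eqref{eqn:transversal} follows.

The projection onto $S_\chi$ along $S'$ commutes with $G$. So it is given by a matrix over $\K$,
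$$\Pi=\begin{pmatrix}\Pi_{11}&\Pi_{12}\\ \Pi_{21}&\Pi_{22}\end{pmatrix},\qquad \Pi'=[A+\sigma^{-2}B,\Pi].$$
By \eqref{eqn:transversal} it has no pole at $\sigma=\infty$. By \eqref{eqn:order} it has no pole at any $c\in\overline\F\setminus\{0\}$. In the frame of \eqref{eqn:fuchs}, its order at $\sigma=0$ is an integer and an eigenvalue of $\ad C$. These eigenvalues are $0$ and $\pm\frac13$, so the order is $0$. The upper right block in that frame is $\sigma^{-1}\Pi_{12}$. Thus $\Pi_{12}$ has no poles and vanishes at $\sigma=0$, whence $\Pi_{12}=0$.

The equation for $\Pi$ now gives $\Pi_{11}=\Pi_{22}$ and $\Pi_{11}'=\Pi_{21}=-\Pi_{22}'$. So $\Pi_{21}=0$ and $\Pi_{11}$ is constant. In other words, $S_\chi$ consists of all solutions with values in a fixed subspace $V\subset\C^m$, and their initial data fill $V\oplus V$.

Take $0\neq u\in V$ and the solutions $w_1,w_2$ with initial data $(u,0)$ and $(0,u)$ at some point $s>0$. Then $\Omega(w_1,\bar w_2)=|u|^2\neq0$. The conjugate of $S_\chi$ is a weight space and $G^0$ preserves $\Omega$, so this conjugate is $S_{\chi^{-1}}$.

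If $w$ spans $U$, it follows that $w^T\bar w$ is fixed by $G^0$. By Lemma \ref{lem:components} and \eqref{eqn:expansion}, the function $f=|\epsilon|^2$ lies in $\F(\sigma^{1/3})$. It is meromorphic at $s=0$, hence fixed by $\theta$, so $f\in\K$. Finally $f'/f\in\F$, and \eqref{eqn:order} shows that $f$ has no zeros or poles at finite $\sigma$. Hence $f\in\F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

Take an invariant line $U\subset\Lambda$ from Lemma \ref{lem:lagrangian}. By Lemma \ref{lem:expansion} it is spanned by
$$w=\sum_{i=0}^dp_i(s)\,\sigma^{\nu-i},\qquad p_0\neq0,\quad p_d\neq0,$$
where the $p_i\in\epsilon\F^m$ are analytic on $\R$. Put $\J=d^2/ds^2+K$, and $p_i=0$ for $i<0$ and $i>d$. Comparing coefficients in \eqref{eqn:normal} gives
\begin{equation}\label{eqn:recursion}
\J p_i+2(\nu-i+1)\,p_{i-1}'+\Big[(\nu-i+2)(\nu-i+1)+\frac29\Big]p_{i-2}=0 .
\end{equation}
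For $i=d+2$ this says that $\nu-d\in\{\frac13,\frac23\}$. We claim that $d=0$.

Suppose that $d\geq1$, so that $\nu>1$. Put $p=p_0$ and $q=p_1/\nu$. The first three equations \eqref{eqn:recursion} are
$$\J p=0,\qquad \J q=-2p',\qquad \J p_2=-2\nu(\nu-1)\,q'-\Big[\nu(\nu-1)+\frac29\Big]p .$$
Write $(x,y)=\operatorname{Re}(x^T\bar y)$. By Lemma \ref{lem:unitary}, $(x,y)\in\F$ for all $x,y\in\epsilon\F^m$, and $\epsilon\F^m$ is stable under differentiation. The first two equations show that
$$\beta=(q',p)-(q,p')+|p|^2$$
is constant.

\emph{Step 1: $\beta\geq0$.} Since $U^\infty\subset\Lambda^\infty$, we have $p'=rp$ with $r$ as in Lemma \ref{lem:nonosc}. Put $\xi=q'+p-rq$. The Riccati equation and $\J q=-2p'$ give $\xi'=-r\xi$. Also $(\xi,p)=\beta$. Therefore
$$(q,\xi)'=(q'-rq,\xi)=|\xi|^2-\beta .$$
The function $(q,\xi)\in\F$ has no poles for large $s$. If $\beta$ were negative, this function would tend to $+\infty$, contrary to (R).

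\emph{Step 2: a contradiction.} Consider the analytic function
$$f=(p_2',p)-(p_2,p')+\nu(\nu-1)(q,p)\in\F .$$
The definition of $\beta$ gives $2(q',p)=(q,p)'+\beta-|p|^2$. Together with the third equation above this yields
$$f'=-\nu(\nu-1)\beta-\frac29|p|^2\leq-\frac29|p|^2 .$$
By (R) applied to $|p|^2\in\F$, we have $\int_0^\infty|p|^2ds=\infty$. So $f$ tends to $-\infty$, again contrary to (R).

Thus $d=0$. Equations \eqref{eqn:recursion} for $i=1$ and $i=0$ give $p_0'=0$ and $Kp_0=0$. The real or the imaginary part of $p_0$ is then a non-zero constant real vector killed by every $K(s)$. As $K$ is symmetric, the normal equation splits. Its summand on the orthogonal complement of this vector satisfies the hypotheses of the theorem with $m-1$ in place of $m$. By induction, $K=0$. \qed

\begin{rem}
Property (R) cannot be dropped. For $m=1$ and $K=-\frac{5}{16}(s-1)^{-2}$, equation \eqref{eqn:normal} has the algebraic solution $w=s^{1/3}(s-1)^{-1/4}(s-4)$. Over $\C(s)$ its group $G^0$ is therefore unipotent and commutative.
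\end{rem}

\section{Integrability of second-order variational problems}\label{sec:main}

\paragraph{Lie algebroids.}
\begin{thm}\label{thm:main}
Let $E$ be an analytic Riemannian Lie algebroid over a closed manifold. Suppose that the cubic field $\X$ is meromorphically integrable, or that $\X_\ell$ is rationally integrable for some polynomial $\ell$ of weight at most $3$. Then the Jacobi operator vanishes along every recurrent geodesic. If the recurrent geodesics are dense in the unit sphere bundle, then $E$ is flat.
\end{thm}
\begin{proof}
Combine Lemma \ref{lem:rec}, Proposition \ref{prop:commutative} and Theorem \ref{thm:rigidity}. The last assertion follows from the continuity of $K_e$ in $e$.
\end{proof}

\paragraph{Closed manifolds.}
\begin{thm}\label{thm:manifolds}
For a closed connected analytic Riemannian manifold $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item the cubic field is Liouville integrable with polynomial first integrals;
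\item the cubic field is meromorphically integrable;
\item $M$ is flat.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). The geodesic flow preserves the Liouville measure, so recurrent geodesics are dense by Poincar\'e's theorem. Hence (ii) implies (iii) by Theorem \ref{thm:main}.

Let $M=\R^n/\Gamma$ be flat. On the phase space of $\R^n$, consider the algebra generated by $H$ and the components of $j$ and $a\wedge j$. The last two are conserved and depend only on the momenta, so the algebra is Poisson-commutative. Its transcendence degree is $1+n+(n-1)=2n$. The group $\Gamma$ acts on it through its linear part, which is finite by Bieberbach's theorem. So the invariant subalgebra also has transcendence degree $2n$. It descends to $\T^*\T M$, which proves (i).
\end{proof}

\paragraph{Lie algebras.}
\begin{thm}\label{thm:algebras}
Let $\g$ be a finite-dimensional real Lie algebra with an inner product. The second-order Euler-Poincar\'e equation \eqref{eqn:cubic} on $\g$ is meromorphically integrable if and only if the corresponding invariant metric is flat. In that case it is rationally integrable.
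\end{thm}
\begin{proof}
Suppose the equation is integrable. If $\g$ is unimodular, the geodesic field $\dot v=-\nabla_vv$ is divergence-free and tangent to the spheres. So recurrent geodesics are dense, and $\g$ is flat by Theorem \ref{thm:main}.

If $\g$ is not unimodular, let $e$ be the unit vector proportional to the vector dual to $x\mapsto\operatorname{tr}\ad x$. It is orthogonal to $[\g,\g]$, so $e(s)\equiv e$ is a recurrent geodesic. The operator $\ad e$ has non-zero trace and thus is not skew. By \cite[Lemma 2.3]{Milnor}, $\operatorname{tr}K_e=\operatorname{Ric}(e,e)<0$. This contradicts Theorem \ref{thm:main}.

Conversely, let the metric be flat. By \cite[Theorem 1.5]{Milnor}, $\g$ is the orthogonal sum of an abelian subalgebra $\mathfrak b$ and an abelian ideal, the operators $\ad\mathfrak b$ are skew, and $\nabla_x=\ad x_{\mathfrak b}$. Let $\mathbb T$ be the closure of $\exp\ad\mathfrak b$. It is a torus, of some dimension $k$, acting diagonally on $\PP=\g^3$ and preserving $\X$.

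The field $\X$ differs from the nilpotent linear field $\X_0=a\,\partial_v+j\,\partial_a$ by a field tangent to the orbits of $\mathbb T$. The flow of $\X_0$ and $\mathbb T$ generate a commutative linear algebraic group. Its generic orbits have dimension $k+1$, because $\X_0$ fixes $j$ and the generic $\mathbb T$-orbit of $j$ has dimension $k$. By Rosenlicht's theorem this group has $\dim\PP-k-1$ independent rational invariants. These invariants, the field $\X$ and the $k$ generators of $\mathbb T$ satisfy Definition \ref{def:int}.
\end{proof}

\begin{rem}
Our results concern the analytic category and Lagrangians of order two. They do not exclude first integrals which are merely smooth, and they do not prove positive topological entropy. We also leave open the corresponding statement for the Lagrangians $\frac12|\nabla_t^{k-1}v|^2$ with $k\geq3$.
\end{rem}

\section{Examples}\label{sec:examples}

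\paragraph{Example \ref{ex:main} revisited.}
For the bi-invariant metric on $SO(3)$ every reduced geodesic is constant, and $K=\frac14$. The normal equation is solved by the Bessel functions $\sqrt s\,J_{\pm1/6}(s/2)$. Their order is not a half-integer, so they are not Liouvillian, in agreement with Theorem \ref{thm:rigidity}. By Theorem \ref{thm:algebras}, every rotation-invariant meromorphic first integral of $\dddot v=\ddot v\times v$ is functionally dependent on $H$, $|C|^2$ and $|\ddot v|^2$.

\paragraph{Rigid bodies and compact groups.}
By Milnor's description, a Lie algebra with a flat inner product is solvable. So on a non-solvable Lie algebra the second-order Euler-Poincar\'e equation is non-integrable for \emph{every} inner product. This covers all inertia tensors on $\mathfrak{so}(3)$ and $\mathfrak{se}(3)$, and the Manakov metrics on $\mathfrak{so}(n)$, $n\geq3$, whose first-order equations are integrable.

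\paragraph{Atiyah algebroids.}
Let a compact Lie group $G$ act freely and isometrically on a closed connected analytic Riemannian manifold $P$. The geodesics of $E=\T P/G$ are the projections of those of $P$, so the recurrent ones are dense. The curvature of $E$ is that of $P$. By Theorem \ref{thm:main}, the reduced equations of $L_0$, which are the second-order Hamel equations of \cite{JR}, can be integrable only if $P$ is flat.

\paragraph{Tension, potentials and magnetic terms.}
On a closed analytic Riemannian manifold consider
$$L=\tfrac12|a|^2+\tfrac{\lambda}{2}|v|^2+\alpha(v)+V(x),$$
with $\lambda\in\R$, an analytic one-form $\alpha$ and an analytic function $V$. For $\alpha=0$ and $V=0$ the critical curves are the cubics in tension of \cite{SCC}. The added terms have weight at most $2$. So if the metric is not flat, no choice of $\lambda$, $\alpha$ and $V$ makes the EL equation rationally integrable.

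\appendix
\section{The Galois obstruction to integrability}\label{app:MR}

The following theorem is due to Morales-Ruiz and Ramis \cite{MR} in the Hamiltonian case, and to Ayoul and Zung \cite{AZ} in general. It is usually stated over the field of all meromorphic functions on an integral curve. We need a smaller field, so we recall the proof.

\begin{thm}\label{thm:MR}
Let $X_1$ be an analytic vector field near a point $z(0)\in\R^D$, integrable by means of meromorphic germs $X_i$, $F_l$, and let $z(t)$ be its integral curve. Let $\K\supset\C$ be a differential field of meromorphic germs at $t=0$. Assume that $\K$ contains the values along $z(t)$ of all partial derivatives, of order $\geq0$, of the components of $X_1$ and of the numerators and denominators of the $F_l$ and of the components of the $X_i$. Then the Galois group over $\K$ of the variational equation along $z(t)$ has commutative identity component.
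\end{thm}
\begin{proof}
On the cotangent bundle, with momenta $\pi$, the $D$ functions $\ip{\pi,X_i}$ and $F_l$ are independent and in involution. The Hamiltonian $\ip{\pi,X_1}$ has the integral curve $(z(t),0)$. The variational equation along it is the sum of the given one and its dual, so it has the same Galois group $G$.

For a meromorphic germ $f$ at $(z(t),0)$, let $f^\circ_t$ be the quotient of the lowest homogeneous Taylor terms of its numerator and denominator. By Ziglin's lemma \cite{Ziglin,BCRS}, there are polynomials $f_1,\dots,f_D$ in our first integrals such that the rational functions $(f_i)^\circ_0$ are functionally independent. Taking lowest terms in $\{f_i,f_k\}=0$ shows that they are in involution.

Let $\Phi(t)$ be the fundamental matrix with $\Phi(0)=1$. Since $f_i$ is a first integral,
$$(f_i)^\circ_t(\Phi(t)\xi)=(f_i)^\circ_0(\xi).$$
For generic $t$, the function $(f_i)^\circ_t$ is given by a rational expression with coefficients in $\K$. Applying elements of $G$ to this identity, we see that $(f_i)^\circ_0$ is $G$-invariant.

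The Lie algebra of $G$ therefore consists of linear Hamiltonian vector fields which annihilate $D$ independent functions in involution. At a generic point all these fields lie in one Lagrangian subspace. So their Hamiltonians Poisson-commute, and the Lie algebra is commutative.
\end{proof}

\end{document}
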